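\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ass}{\mathcal{A}ss}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Sing}{Sing}

\swapnumbers
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cons}[prop]{Construction}

\begin{document}
\title{\textbf{Additivity of $E_n$-Structures with One Arbitrary Factor,
and Topological Hochschild Homology}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph*{Abstract}
Let $\cQ$ be the little $n$-cubes operad or a cofibrant reduced $E_n$-operad.
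We prove that the strict Boardman--Vogt tensor product $-\otimes\cQ$ preserves
equivalences between arbitrary reduced topological operads, and that it takes
every reduced $E_m$-operad to an $E_{m+n}$-operad. This contains the additivity
theorem of Brun, Fiedorowicz and Vogt and removes one of the two cofibrancy
hypotheses from that of Fiedorowicz and Vogt. We give an application to
topological Hochschild homology.

\vspace{2ex}
The idea that interchanging $E_m$- and $E_n$-structures should add up to an
$E_{m+n}$-structure goes back to the work of Boardman and Vogt on iterated loop
spaces. Strict interchange is described by their tensor product of operads
\cite{BV2}, and for this product the idea fails in general: the operad $\Ass$ of
monoids is $E_1$, while $\Ass\otimes\Ass=\Com$ is not $E_2$. For the little cubes
operads $\cC_n$, additivity was established by Dunn \cite{Dunn} and Brinkmeier
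\cite{Br}, and again by Barata and Moerdijk \cite{BM}. Szczesny \cite{Sz} treated
little disks. Brun, Fiedorowicz and Vogt \cite[Thm.~C]{BFV} proved that
$\Ass\otimes\cC_n$ is an $E_{n+1}$-operad, and derived from this that topological
Hochschild homology takes $E_{n+1}$-ring spectra to $E_n$-ring spectra. The most
general strict result we know of is due to Fiedorowicz and Vogt
\cite[Thm.~4.3]{FV}: additivity holds if \emph{both} factors are cofibrant.
Lurie's additivity theorem \cite[5.1.2.2]{HA} concerns $\infty$-operads and does
not decide which strict tensor products have the expected homotopy type. See
\cite{Mo} for a discussion of the subject.

Each of the strict theorems above restricts both factors. We show that it is
enough to restrict one. As in \cite{FV} we work with \emph{reduced} operads,
those with exactly one nullary operation. A tensor product of operads with
nullary operations depends only on their reduced quotients
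\cite[Prop.~3.7]{FV}.

\medskip\noindent
\textbf{Theorem A:} Let $m,n\ge1$, and let $\cQ$ be $\cC_n$ or a cofibrant
reduced $E_n$-operad. Then $\cP\otimes\cQ$ is an $E_{m+n}$-operad for
\emph{every} reduced $E_m$-operad $\cP$.

\medskip
The case $\cP=\Ass$, $\cQ=\cC_n$ is the theorem of \cite{BFV}, and the case of
two cofibrant factors is the theorem of \cite{FV}. The hypothesis on $\cQ$ cannot
be dropped as well, for any $m$ and $n$. For instance, the complete graphs
operads of \cite{BFV} have only one unary operation, so
$|\mathcal K_m|\otimes|\mathcal K_n|=\Com$ by \cite[Prop.~3.8]{FV}, whereas
$|\mathcal K_m|\otimes\cC_n$ is $E_{m+n}$ by Theorem A.

Theorem A comes from a more precise statement, in which $\cP$ need not be an
$E_m$-operad at all. In \ref{milgram} we define a space $M_n\cP(k)$ by labelling
the faces of a product of $n$ permutohedra with operations of $\cP$.

\medskip\noindent
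\textbf{Theorem B:} Let $\cQ$ be as in Theorem A and let $\cP$ be any reduced
operad. There are $\Sigma_k$-equivariant homotopy equivalences
$$(\cP\otimes\cQ)(k)\longrightarrow M_n\cP(k),$$
natural in $\cP$. The functor $-\otimes\cQ$ preserves $\Sigma$-equivalences and
weak equivalences between arbitrary reduced operads.

\medskip
Here $\cP$ is not assumed to be cofibrant, $\Sigma$-free, well-pointed or
Hausdorff. We can also keep the factor $\Ass$ of \cite{BFV} and vary the other
one.

\medskip\noindent
\textbf{Theorem C:} Let $\cB$ be a reduced operad such that each $\cB(k)$ has the
equivariant homotopy type of a free $\Sigma_k$-CW complex, and let $\cB'\to\cB$
be a cellular resolution (see \ref{cell}). Then
$$\Ass\otimes\cB'\longleftarrow\cC_1\otimes\cB'\longrightarrow\cC_1\otimes\cB$$
are $\Sigma$-equivalences.

\medskip
In Section 2 we use this to extend the construction of a strict multiplicative
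structure on $THH$ in \cite{BFV} from $\cB=\cC_n$ to all such $\cB$. In the
setting of $\infty$-categories the multiplicativity of $THH$ is well known; the
contribution of that section is the strict model.

Several ideas in the proofs are borrowed. The study of a tensor product through
the unary restrictions of its operations comes from \cite{BV3} and \cite{FV}.
Spaces of cubes or disks indexed by graphs occur in \cite{Be}, \cite{BFV} and
\cite{Ly}, and the word ``orthogonal'' is used as in \cite{BSW}. Cubes are shrunk
towards their centres in \cite{Dunn}, \cite{Br} and \cite{BM}. The permutohedra
are those of Milgram's model \cite{Mi}, which is the case $\cP=\Ass$ of
$M_n\cP$. Posets of disjoint cubes around a configuration, used in \ref{conf},
are a standard tool in factorization homology \cite[Chap.~5]{HA}. Tensor products
of free operads without constants were analysed in \cite{BD}.

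Some formal facts about spaces indexed by graphs are collected in an appendix.
Spaces are $k$-spaces without a separation axiom, so colimits are formed on
underlying sets and finite products of quotient maps are quotient maps. Spectra
are the $S$-modules of \cite{EKMM}.

\section{Reduced $E_n$-operads}

We index operads by finite sets. The nullary operation of a reduced operad $\cP$
is written $0$. For $p\in\cP(S)$ and $A\subset S$, inserting $0$ outside $A$
gives the \emph{restriction} $p|A\in\cP(A)$. We put $p_s=p|\{s\}\in\cP(1)$.

\begin{defi}
A map of operads is a \emph{$\Sigma$-equivalence} if it is an equivariant
homotopy equivalence in each arity, and a \emph{weak equivalence} if it is a weak
homotopy equivalence in each arity. An \emph{$E_n$-operad} is one joined to
$\cC_n$ by a chain of $\Sigma$-equivalences. Following \cite[Def.~4.2]{FV}, a
reduced operad is \emph{cofibrant} if maps out of it lift along every
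$\Sigma$-equivalence of reduced operads which is an equivariant fibration in each
arity.
\end{defi}

We quote the following from \cite[Cor.~4.6]{FV}. For the passage between chains
of equivalences of reduced and of unreduced operads see also \cite{FTW}.

\begin{prop}\label{unique}
Any two cofibrant reduced $E_n$-operads are homotopy equivalent, by operad maps
and homotopies through operad maps. A cofibrant reduced $E_n$-operad admits a
$\Sigma$-equivalence to every reduced $E_n$-operad.
\end{prop}

\begin{cons}[The tensor product]\label{tensor}
A \emph{left $\cP$-module} is a family of spaces $V(S)$, functorial in
bijections, with unital, associative and equivariant operations
$$\cP(J)\times\prod_{j\in J}V(A_j)\to V\Big(\coprod_jA_j\Big),\qquad
(p,(v_j))\mapsto p(v_j)_j .$$
The sets $J$ and $A_j$ may be empty. A $\cP$- and a $\cQ$-module structure
\emph{interchange} if always
$$p\big(q(v_{ij})_j\big)_i=q\big(p(v_{ij})_i\big)_j .$$
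The family $\cP\otimes\cQ$ is the free object with two interchanging structures
on one unary generator. It is reduced if $\cP$ and $\cQ$ are.

Thus $(\cP\otimes\cQ)(S)$ is a quotient of the space of \emph{terms}, the
expressions formed from operations of $\cP$ and $\cQ$ and variables $x_s$,
$s\in S$, each variable occurring once. The terms of a given shape form a finite
product of spaces $\cP(j)$ and $\cQ(j)$, and the elementary relations are
parametrized by such products too. Hence $\cP\otimes-$ preserves homotopies
through operad maps and commutes with geometric realization.
\end{cons}

\begin{cons}[Cellular resolutions]\label{cell}
Take a set of generators, each with a positive arity. In the \emph{free} reduced
operad $\cQ$ on this set, an element of $\cQ(S)$, $S\ne\emptyset$, is a planar
tree with leaf set $S$ whose vertices are labelled by generators. Inputs of
vertices may be filled with $0$, but every vertex has a leaf above it. In
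particular $\cQ(1)$ is the free monoid on the \emph{letters} $g_j$, where $g$ is
a generator and $j$ one of its inputs. The word $q_s$ records the path from the
root of $q$ to the leaf $s$.

A reduced operad $\cL$ in simplicial sets is \emph{cellular} if it is built from
the initial reduced operad by attaching free generators of positive arity along
inclusions $\partial\Delta^d\subset\Delta^d$. Then each $\cL_d$ is free, and
$|\cL|$ is cofibrant because lifts can be constructed cell by cell. For every
reduced $\cB$ the small object argument gives a cellular $\cL$ and an aritywise
trivial fibration $\cL\to\Sing\cB$. We call $|\cL|\to\cB$ a \emph{cellular
resolution}. By the equivariant Whitehead theorem it is a $\Sigma$-equivalence
if $\cB$ is as in Theorem C, for example if $\cB=\cC_n$.
\end{cons}

\section{$THH$ of $(\cC_1\otimes\cB)$-ring spectra}

We give the application first. It is obtained by feeding Theorem C into the
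argument of \cite[Section 3]{BFV}, and it is not used later.

\begin{theo}\label{thh}
Let $\cB'\to\cB$ be as in Theorem C and let $R$ be a $(\cC_1\otimes\cB)$-ring
spectrum. There are natural maps of $(\cC_1\otimes\cB')$-ring spectra
$$\overline R\longleftarrow\widetilde R\longrightarrow R,$$
both homotopy equivalences of spectra, such that the action on $\overline R$
factors through $\Ass\otimes\cB'$. The spectrum $THH(\overline R)$ is a
$\cB'$-ring spectrum, and $\overline R\to THH(\overline R)$ is a map of
$\cB'$-ring spectra.
\end{theo}

\begin{proof}
Let $\mathbb O$ and $\mathbb O'$ be the monads on spectra defined by
$\cC_1\otimes\cB'$ and $\Ass\otimes\cB'$. By \ref{join} and \ref{free} below, the
spaces of unary operations of these operads are $\cC_1(1)\times\cB'(1)$ and
$\cB'(1)$. They are well-pointed at the identity, so the bar constructions
$$\widetilde R=B(\mathbb O,\mathbb O,R),\qquad
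\overline R=B(\mathbb O',\mathbb O,R)$$
are realizations of proper simplicial spectra. The augmentation
$\widetilde R\to R$ is a homotopy equivalence. By Theorem C the map
$\mathbb OE\to\mathbb O'E$ is a homotopy equivalence for every spectrum $E$, and
hence so is $\widetilde R\to\overline R$ \cite[X.2.4]{EKMM}.

Interchange says that the unit and the multiplication of $\overline R$ are maps
of $\cB'$-algebras. So are the permutations of smash factors. The cyclic bar
construction on $\overline R$ is therefore a simplicial $\cB'$-algebra, and its
realization $THH(\overline R)$ is a $\cB'$-algebra under $\overline R$
\cite[X.1.3, X.1.4]{EKMM}.
\end{proof}

\section{Analysis of $\cP\otimes\cQ$}

Fix a reduced operad $\cP$. We split an element of $\cP\otimes\cQ$ into a tuple
of unary operations of $\cQ$ and an expression which no longer involves $\cQ$.

Graphs are finite and simple. We write $G\subset H$ if $H$ has the same vertices
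as $G$ and contains its edges, and $G|A$ for an induced subgraph. Let $G$ have
vertex set $S$. A decomposition $A=\coprod_jA_j$ of a subset of $S$, with empty
parts allowed, is a \emph{$G$-join} if vertices in different parts are always
adjacent.

\begin{defi}\label{system}
A \emph{$G$-system} consists of spaces $V(A)$ for $A\subset S$, points
$x_s\in V(\{s\})$, maps $\cP(J)\times\prod_jV(A_j)\to V(A)$ for all
decompositions $A=\coprod_{j\in J}A_j$, and maps $*:\prod_jV(A_j)\to V(A)$ for
all $G$-joins, such that
\begin{enumerate}
\item[(i)] the $\cP$-operations are unital, associative and equivariant;
\item[(ii)] $*$ is invariant under reindexing, $*(v)=v$, and
$*\big(*(v_{ij})_{i\in I_j}\big)_j=*(v_{ij})_{ij}$;
\item[(iii)] $p\big(*(v_{ij})_j\big)_i=*\big(p(v_{ij})_i\big)_j$.
\end{enumerate}
The equations are required whenever their right side is defined, in which case
the left side is defined too.
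\end{defi}

There is an initial $G$-system, the quotient of the space of all well-formed
expressions by these relations. Its value at $A$ depends only on $G|A$, and we
denote it by $F(G|A)$. The space $F(G)$ is functorial in $\cP$, in isomorphisms
of graphs, and in inclusions $G\subset H$. With both index sets empty, (iii)
identifies $0$ with the empty $*$-product. So $F(\emptyset)=\{0\}$, and $0$ is a
unit for $*$. Substituting $0$ for the variables outside $A$ respects the
relations and defines a restriction $F(G)\to F(G|A)$, $z\mapsto z|A$.

\begin{lem}\label{join}
(a) If $S=\coprod_jA_j$ is a $G$-join, then $*:\prod_jF(G|A_j)\to F(G)$ is a
homeomorphism, with inverse given by the restrictions.

(b) If $G$ has no edges, then $p\mapsto p(x_s)_s$ is a homeomorphism
$\cP(S)\to F(G)$.
\end{lem}

\begin{proof}
(a) The restriction of $*(z_j)_j$ to $A_j$ is $z_j$, since $0$ is a unit. We show
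$z=*(z|A_j)_j$ by induction on an expression for $z$, for all induced subgraphs
at once. For a variable this is the unit property. For $z=p(z_i)_i$ apply the
induction hypothesis to the $z_i$ and use (iii). For $z=*(z_i)_i$ do the same and
use (ii) twice.

(b) Every $G$-join has at most one nonempty part. The spaces $\cP(A)$ form a
$G$-system in which $*$ selects the entry of that part, or $0$ if there is none.
This gives a continuous left inverse. The map is surjective because every $*$
can be removed from an expression.
\end{proof}

For a partition $\alpha$ of $S$ into nonempty blocks, let $G(\alpha)$ be the graph
joining elements of different blocks. By the lemma,
$$F(G(\alpha))\cong\prod_{A\in\alpha}\cP(A).$$
If $\alpha'$ refines $\alpha$, the map $F(G(\alpha))\to F(G(\alpha'))$
corresponds to restriction in $\cP$.

\begin{cons}[The comparison map]\label{kappa}
Let $\cQ$ be reduced. Call $a,b\in\cQ(1)$ \emph{orthogonal}, written $a\perp b$,
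if $(a,b)=(q_1,q_2)$ for some $q\in\cQ(2)$. The space $X(\cQ)=\cQ(1)^S$ with its
subspaces
$$X(\cQ)_G=\{u;\ u_s\perp u_t\text{ for all edges }st\text{ of }G\}$$
is an arrangement in the sense of \ref{arr}. As for any arrangement we form
$$\cP[X(\cQ)]=\Big(\coprod_GX(\cQ)_G\times F(G)\Big)\Big/\sim ,$$
where for $G\subset H$ and $u\in X(\cQ)_H$ the pair $(u,z)$, $z\in F(G)$, is
identified with its image in $X(\cQ)_H\times F(H)$.

As $S$ varies, these spaces carry left $\cP$- and $\cQ$-module structures
$$p\big([u^j,z_j]\big)_j=\big[(u^j)_j,\ p(z_j)_j\big],\qquad
q\big([u^j,z_j]\big)_j=\big[(q_ju^j)_j,\ *(z_j)_j\big].$$
In the first formula we use the disjoint union of the given graphs. In the second
we add all edges between different summands. This is legitimate because
$q_ia\perp q_jb$ for $i\ne j$, and because $a\perp b$ implies $q_ja\perp q_jb$.
By (i)--(iii) the module axioms hold and the two structures interchange. We
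obtain an equivariant map, natural in $\cP$ and $\cQ$,
$$\kappa:(\cP\otimes\cQ)(S)\longrightarrow\cP[X(\cQ)],\qquad
\kappa(\tau)=[u(\tau),z(\tau)].$$
For a term $\tau$, the entry $u(\tau)_s$ is the product of the $q_j$ met on the
path from the root to $x_s$. The element $z(\tau)\in F(G(\tau))$ is obtained by
replacing each operation of $\cQ$ by $*$. Here $G(\tau)$ has an edge $st$ if the
paths to $x_s$ and $x_t$ part at an operation of $\cQ$; it depends only on the
shape of $\tau$. Note that $u$ is a well-defined continuous map on
$(\cP\otimes\cQ)(S)$.
\end{cons}

\section{Proof of Theorem B}

The plan is as follows. For $\cQ=\cC_n$ we show by explicit deformations that
$\kappa$ is a homotopy equivalence and that $X(\cQ)$ is equivalent to an
arrangement $Y$ of faces of a polytope. For cellular $\cQ$ we show that $\kappa$
is a homeomorphism. It then remains to compare the arrangements of $\cC_n$ and of
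its cellular resolution, a problem in which $\cP$ does not occur. Arity $0$ is
trivial, so let $k=|S|\ge1$.

\begin{cons}[The permutohedral model]\label{milgram}
The permutohedron is the convex hull in $\mathbb R^S$ of the bijections
$S\to\{1,\dots,k\}$. It is given by the inequalities
$$\sum_{s\in A}y_s\ge\binom{|A|+1}{2},\qquad A\subset S,$$
with equality for $A=S$. Its faces correspond to the ordered partitions
$(A_1,\dots,A_r)$ of $S$. Such a face is defined by equality for the sets
$A_1\cup\dots\cup A_i$. On it, $y_s+1\le y_t$ whenever $s$ lies in an earlier part
than $t$, as one checks on vertices.

Let $Y$ be the product of $n$ copies of the permutohedron. Its faces $\Pi_w$ are
indexed by $n$-tuples $w=(w^1,\dots,w^n)$ of ordered partitions. The
\emph{blocks} of $w$ are those of the common refinement of the $w^\nu$. We write
$G(w)$ for the graph of this partition, and
$$\cP_w=\prod_{A\text{ block of }w}\cP(A)\cong F(G(w)).$$
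Define
$$M_n\cP(S)=\Big(\coprod_w\Pi_w\times\cP_w\Big)\Big/\sim ,$$
where for $y\in\Pi_{w'}\subset\Pi_w$ we identify $(y,p)$ with its restriction
$(y,p|w')$. Put $M_n\cP(\emptyset)=*$. Each point has a unique representative
$(y,p)$ in which $\Pi_w$ is the smallest face containing $y$.

The subcomplexes $Y_G=\bigcup\{\Pi_w;\ G\subset G(w)\}$ make $Y$ an arrangement,
since membership in $Y_G$ can be tested on the smallest face containing a point.
The evident map $M_n\cP(S)\to\cP[Y]$ is a homeomorphism. Its inverse is defined
on the finitely many closed subspaces $\Pi_w\times F(G)$ of $Y_G\times F(G)$ by
the maps $F(G)\to F(G(w))$.
\end{cons}

\begin{lem}\label{invariant}
If $\cP\to\cP'$ is a $\Sigma$-equivalence, respectively a weak equivalence, then
$M_n\cP(S)\to M_n\cP'(S)$ is an equivariant homotopy equivalence, respectively a
weak homotopy equivalence.
\end{lem}

\begin{proof}
Filter by the skeleta of $Y$. Stage $d$ is obtained from stage $d-1$ by a pushout
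along the closed $\Sigma_S$-cofibration
$$\coprod_{\dim\Pi_w=d}\partial\Pi_w\times\cP_w\ \subset
\coprod_{\dim\Pi_w=d}\Pi_w\times\cP_w .$$
The stabilizer of $w$ is the product of the symmetric groups of its blocks. For
this group $\cP_w\to\cP'_w$ is an equivalence of the kind in question. Apply the
gluing lemma.
\end{proof}

We now relate $Y$ to $X=X(\cC_n)$. Two little cubes are orthogonal if their
interiors are disjoint. We use the endpoints of their defining intervals as
linear coordinates. Let $H_w\subset X$ consist of those $c$ for which the
$\nu$-th interval of $c_s$ ends no later than that of $c_t$ begins, whenever $s$
lies in an earlier part of $w^\nu$ than $t$. This is a convex subset of
$X_{G(w)}$, and $H_{w'}\subset H_w$ if $\Pi_{w'}\subset\Pi_w$.

For $c\in X$ let $\bar c_s\in(0,1)^n$ be the centre of $c_s$, and let
$\varepsilon=\varepsilon(c)$ be $1/k$ times the shortest side length occurring
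in $c$. Let $\sigma(c)_s\subset c_s$ be the cube with centre $\bar c_s$ and all
sides of length $\varepsilon$. With
$\theta(a)=\min(1,\max(0,\frac{1+a}2))$ put
$$\gamma(y)_s=\prod_{\nu=1}^n\Big[\frac{y^\nu_s-1}{k},\frac{y^\nu_s}{k}\Big],
\qquad
\rho(c)^\nu_s=1+\sum_{t\ne s}
\theta\Big(\frac{\bar c^{\,\nu}_s-\bar c^{\,\nu}_t}{\varepsilon}\Big).$$

\begin{lem}\label{rho}
These formulas define equivariant maps $\gamma:Y\to X$ and $\rho:X\to Y$, and
\begin{enumerate}
\item[(a)] $\gamma(\Pi_w)\subset H_w$;
\item[(b)] $\rho(c)\in\Pi_w$ if and only if $\sigma(c)\in H_w$;
\item[(c)] $\rho(X_G)\subset Y_G$;
\item[(d)] $\rho$ and $\gamma$ are inverse homotopy equivalences of arrangements.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the inequality $y_s+1\le y_t$ noted above. From
$\theta(a)+\theta(-a)=1$ we get
$$\sum_{s\in A}\rho(c)_s^\nu=\binom{|A|+1}{2}+\sum_{s\in A,\ t\notin A}
\theta\Big(\frac{\bar c^{\,\nu}_s-\bar c^{\,\nu}_t}{\varepsilon}\Big).$$
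The last sum is nonnegative. It vanishes exactly if
$\bar c^{\,\nu}_t-\bar c^{\,\nu}_s\ge\varepsilon$ for all $s\in A$ and
$t\notin A$. This proves $\rho(c)\in Y$ and (b).

If $c_s\perp c_t$, then $|\bar c^{\,\nu}_s-\bar c^{\,\nu}_t|\ge k\varepsilon$ for
some $\nu$. The $\nu$-th coordinates of the centres cut the interval between
these two numbers into at most $k-1$ pieces, so one piece has length at least
$\varepsilon$. Let $w^\nu$ split $S$ in two at this piece, and let the other
entries of $w$ be trivial. Then $\rho(c)\in\Pi_w$ by (b), and $st$ is an edge of
$G(w)$. This proves (c).

Shrinking cubes preserves every $H_w$ and every $X_G$. By (a) and (b) it follows
that $\rho\gamma(\Pi_w)\subset\Pi_w$, so the linear homotopy from $\rho\gamma$ to
the identity preserves every $Y_G$. In $X$ we move linearly from $c$ to
$\sigma(c)$, and then linearly from $\sigma(c)$ to $\gamma\rho(c)$. Let
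$c\in X_G$. The first segment shrinks cubes, so it stays in $X_G$. By (c) there is
a $w$ with $\rho(c)\in\Pi_w$ and $G\subset G(w)$. By (a) and (b) the second
segment lies in $H_w\subset X_G$.
\end{proof}

To lift these homotopies to the tensor product we need a normal form. Let
$\alpha$ be a partition of $S$. Call $c\in X$ \emph{$\alpha$-separated} if there
is a $b\in\cC_n(\alpha)$ with $c_s\subset b_A$ for all $s\in A\in\alpha$. Write
$c_s=b_A\circ(b_A^{-1}c_s)$. For $p=(p_A)\in\prod_{A\in\alpha}\cP(A)$ put
$$\Phi_\alpha(c,p)=b\Big(p_A\big(b_A^{-1}c_s\big)_{s\in A}\Big)_{A\in\alpha}
\in(\cP\otimes\cC_n)(S).$$
A unary operation of $\cC_n$ interchanges with $p_A$. So the value does not change
if $b_A$ is replaced by the smallest little cube containing the $c_s$, $s\in A$.
Hence $\Phi_\alpha$ is independent of $b$ and continuous in $(c,p)$. Further cubes
may be added to $b$ if they are filled with $0$.

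\begin{lem}\label{normal}
Let $\tau$ be a term in $\cP$ and $\cC_n$ such that $G(\tau)\subset G(\alpha)$
and $c=u(\tau)$ is $\alpha$-separated. Put $p_A=z(\tau)|A\in\cP(A)$. Then
$\tau=\Phi_\alpha(c,p)$ in $\cP\otimes\cC_n$.
\end{lem}

\begin{proof}
We use induction on $\tau$ and take the $b_A$ as small as possible. A single
variable and a term without variables are trivial cases. Otherwise let $\tau_i$
be the arguments of the outermost operation, and $S_i$ their sets of variables.

Suppose $\tau=p'(\tau_i)_i$ with $p'$ in $\cP$. Then $u(\tau_i)=c|S_i$, and by
induction
$$\tau_i=b\Big(p_{iA}\big(b_A^{-1}c_s\big)_{s\in A\cap S_i}\Big)_{A\in\alpha},
\qquad p_{iA}=z(\tau_i)|(A\cap S_i),$$
with the same $b$ for all $i$. Interchange $p'$ with $b$ and use
$p'(p_{iA})_i=p_A$.

Suppose $\tau=q(\tau_i)_i$ with $q$ in $\cC_n$. Since $G(\tau)\subset G(\alpha)$,
each block $A$ lies in a single $S_i$. Then $b_A\subset q_i$ by minimality, and
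$p_A=z(\tau_i)|A$. Put $b^i=(q_i^{-1}b_A)_{A\subset S_i}$. By induction
$$\tau_i=b^i\Big(p_A\big(b_A^{-1}c_s\big)_{s\in A}\Big)_{A\subset S_i},$$
and the claim follows from $q(b^i)_i=b$.
\end{proof}

Each $c\in H_w$ is separated with respect to the blocks of $w$, so we have maps
$\Phi_w:H_w\times\cP_w\to(\cP\otimes\cC_n)(S)$. The lemma, applied to the term
defining $\Phi_w$, gives
\begin{equation}\label{face}
\Phi_w(c,p)=\Phi_{w'}(c,p|w')\qquad
\text{for }\Pi_{w'}\subset\Pi_w,\ c\in H_{w'}.
\end{equation}

\begin{prop}\label{cubes}
The map $r=\cP[\rho]\circ\kappa:(\cP\otimes\cC_n)(S)\to M_n\cP(S)$ is an
equivariant homotopy equivalence. A homotopy inverse is given by
$\iota(y,p)=\Phi_w(\gamma(y),p)$ for $(y,p)\in\Pi_w\times\cP_w$.
\end{prop}

\begin{proof}
The map $\iota$ is well defined by \ref{rho}(a) and (\ref{face}). Since
$\kappa\Phi_w(c,p)=[c,p]$, we have $r\iota=\cP[\rho\gamma]$. This is equivariantly
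homotopic to the identity by \ref{rho}(d).

We deform the identity of $(\cP\otimes\cC_n)(S)$ to $\iota r$ in two stages. Write
$c=u(\tau)$ and let $\lambda$ run through $[0,1]$. In the first stage we compose
$\tau$ at each input $s$ with the unary operation
$$c_s^{-1}\big((1-\lambda)c_s+\lambda\sigma(c)_s\big).$$
This is continuous because $u$ and the operad composition are. It ends at a term
$\tau'$ with $u(\tau')=\sigma(c)$, $G(\tau')=G(\tau)$ and $z(\tau')=z(\tau)$.

By \ref{rho}(c) there is a $w$ with $\rho(c)\in\Pi_w$ and $G(\tau)\subset G(w)$.
Let $p\in\cP_w$ be the image of $z(\tau)$. The second stage is
$$h_\lambda(\tau)=\Phi_w\big((1-\lambda)\sigma(c)+\lambda\gamma\rho(c),\ p\big),$$
which is defined by \ref{rho}(a),(b). By (\ref{face}) its value is unchanged if we
pass to the smallest face containing $\rho(c)$. For that face $(\rho(c),p)$ is the
distinguished representative of $r(\tau)$. Hence $h_\lambda(\tau)$ is independent
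of $w$ and depends only on the class of $\tau$ in the tensor product.

The terms of a fixed shape, with graph $G$, are covered by the finitely many
closed sets $\{\tau;\ \rho(u(\tau))\in\Pi_w\}$ with $G\subset G(w)$. On each of
them $h$ is continuous in $(\tau,\lambda)$. So $h$ is continuous on terms and
descends to a homotopy on the quotient. We have $h_0(\tau)=\tau'$ by Lemma
\ref{normal}, and $h_1=\iota r$. Both stages are equivariant.
\end{proof}

We turn to cellular operads.

\begin{prop}\label{free}
If $\cQ$ is a free reduced operad, or the realization of a cellular one, then
$\kappa:(\cP\otimes\cQ)(S)\to\cP[X(\cQ)]$ is a homeomorphism.
\end{prop}

\begin{proof}
Realization preserves finite products, images and intersections of simplicial
sets, so $X(|\cL|)_G=|X(\cL)_G|$. Thus the source and the target of $\kappa$
commute with realization, and it suffices to treat a free $\cQ$.

Two words in $\cQ(1)$ are orthogonal exactly if they have the form $ag_ia'$ and
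$ag_ja''$ with $i\ne j$. For $u\in\cQ(1)^S$ let $G(u)$ be the graph of orthogonal
pairs, and let $T_u\subset(\cP\otimes\cQ)(S)$ be the fibre over $u$. Since
$\cQ(1)$ is discrete, $\kappa$ is the disjoint union of maps
$$\kappa_u:T_u\longrightarrow F(G(u)).$$
We use only terms whose operations from $\cQ$ are generators. Call $u$
\emph{headed} if $S\ne\emptyset$ and all words $u_s$ begin with letters of one
and the same generator. This holds whenever $G(u)$ is connected and has at least
two vertices. We show that $\kappa_u$ is a homeomorphism by induction on the total
length of the words $u_s$, for all $S$ at once. For each length we treat the
headed tuples first.

\emph{Step 1: $u$ is headed.} Write $u_s=g_ju'_s$ for $s\in A_j$. Then
$S=\coprod_jA_j$ is a $G(u)$-join and $G(u)|A_j=G(u'|A_j)$. By the induction
hypothesis and \ref{join}(a), the composite
$$\prod_jT_{u'|A_j}\xrightarrow{\ g\ }T_u\xrightarrow{\ \kappa_u\ }F(G(u))$$
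is a homeomorphism. So it suffices to show that every term over $u$ equals one
with outermost operation $g$. We use induction on the term, for all restrictions
of $u$ at once. A term without variables equals $g(0,\dots,0)$. Any other term is
not a single variable, and if its outermost operation is a generator, that
generator is $g$. If the term is $p(\tau_i)_i$, then $\tau_i=g(\tau_{ij})_j$ by
induction, and we interchange $p$ with $g$.

\emph{Step 2: $u$ is arbitrary.} Put $G=G(u)$. We make the spaces $T_{u|A}$ into a
$G$-system. The distinguished points are the $u_s$, and the $\cP$-operations are
the given ones. For a $G$-join of $A$ with at most one nonempty part, let $*$
select the entry of that part, or $0$ if there is none. If there are at least two
nonempty parts, then $u|A$ is headed, so $\kappa_{u|A}$ is a homeomorphism by Step
1, and we put
$$*(\tau_j)_j=\kappa_{u|A}^{-1}\big(*(\kappa\tau_j)_j\big).$$
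The maps $\kappa_{u|A}$ commute with all these operations. Consider an instance of
\ref{system}(ii) or (iii) with values in $T_{u|A}$. If the $*$ on its right side
has at least two nonempty parts, the equation holds because $\kappa_{u|A}$ is
injective. Otherwise every $*$ in it has at most one nonempty part, and the two
sides agree by definition.

Initiality gives maps $\psi_A:F(G|A)\to T_{u|A}$ with
$\kappa_{u|A}\psi_A=\mathrm{id}$. They are surjective, by induction on terms.
Indeed, their images contain the terms without variables and the terms consisting
of one variable, and they are closed under the $\cP$-operations. If a term with
variables begins with a generator, then $u|A$ is headed and
$\psi_A=\kappa_{u|A}^{-1}$ is onto. So $\psi_S$ is inverse to $\kappa_u$.
\end{proof}

\begin{prop}\label{conf}
Let $|\cL|\to\cC_n$ be a cellular resolution. For every graph $G$ the map
$X(|\cL|)_G\to X(\cC_n)_G$ is a weak homotopy equivalence.
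\end{prop}

\begin{proof}
Let $Z_G$ be the space of $x\in((0,1)^n)^S$ with $x_s\ne x_t$ for all edges $st$.
Taking centres is a homotopy equivalence $X(\cC_n)_G\to Z_G$. A section is given
by sufficiently small cubes, and $c$ is joined to the value of the section at
$\bar c$ by two segments through their componentwise intersection.

We prove by induction on $|S|$ that $X(\cL)_G\to\Sing Z_G$ is a weak equivalence.
For one vertex both sides are contractible. If $G$ is disconnected, both are
products over its components. So let $G$ be connected with at least two vertices.

Suppose that an operad $\cO$ in sets acts on sets $V(A)$,
$\emptyset\ne A\subset S$, by maps $\cO(\alpha)\times\prod_{B\in\alpha}V(B)\to
V(A)$ for the partitions $\alpha$ of $A$. Define a category $D(\cO,V)$ of
decompositions as follows. An object $(\alpha,q,v)$ consists of a partition
$\alpha$ of $S$ with at least two blocks, an element $q\in\cO(\alpha)$, and
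elements $v_A\in V(A)$ for $A\in\alpha$. A morphism
$(\alpha',q',v')\to(\alpha,q,v)$ exists only if $\alpha'$ refines $\alpha$. It is
a family $q^A\in\cO(\alpha'|A)$, $A\in\alpha$, with
$$q'=q(q^A)_A,\qquad v_A=q^A(v'_B)_{B\subset A}.$$
Evaluation of $q(v_A)_A$ is a functor from $D(\cO,V)$ to the discrete category
$V(S)$.

Apply this in each simplicial degree to $\cL$ acting on the $X(\cL)_{G|A}$, and to
$\Sing\cC_n$ acting on the $\Sing Z_{G|A}$. Let $N$ and $N'$ be the diagonals of
the two nerves. We get a commutative square
$$\begin{array}{ccc}
N&\longrightarrow&N'\\
\downarrow&&\downarrow\\
X(\cL)_G&\longrightarrow&\Sing Z_G .
\end{array}$$
In each degree the nerve of $D(\cO,V)$ is a disjoint union, over chains of
partitions, of finite products of sets $\cO(J)$ and $V(A)$ with $A\ne S$. So the
top map is a weak equivalence by induction. It remains to show that the vertical
maps are weak equivalences.

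For the left one we show that the fibre of $D$ over each $u\in X(\cL_d)_G$ has a
terminal object. Let $a$ be the longest common prefix of the words $u_s$.
Cancelling a common prefix preserves orthogonality. As $G$ is connected, there is
a single generator $g$ with
$$u_s=a\,g_{j(s)}\,v^*_s\qquad\text{for all }s.$$
The fibres of $s\mapsto j(s)$ form a partition $\alpha^*$, with at least two
blocks by the choice of $a$. Let $q^*$ be the composite of $a$ with the
restriction of $g$ to the inputs $j(s)$. Then $(\alpha^*,q^*,v^*)$ is an object
over $u$. If $(\alpha,q,v)$ is another one, the tree $q$ has a lowest vertex at
which paths to two leaves part. The path below that vertex spells $a$, and the
vertex is labelled $g$. Hence $\alpha$ refines $\alpha^*$, and $q=q^*(q^A)_A$ for
unique trees $q^A$. Cancellation in $\cL_d(1)$ gives
$v^*_A=q^A(v_B)_{B\subset A}$. So $(\alpha^*,q^*,v^*)$ is terminal.

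For the right one consider a singular simplex $x:\Delta^d\to Z_G$. An object over
$x$ amounts to a partition $\alpha$ with at least two blocks and a map
$b:\Delta^d\to\cC_n(\alpha)$ such that, at each point of $\Delta^d$, the point
$x_s$ is interior to $b_A$ for $s\in A$. These objects form a poset under
refinement of partitions and inclusion of cubes. Any two have a lower bound,
formed by the cubes $b_A\cap b'_{A'}$ with $A\cap A'\ne\emptyset$. So the fibre is
empty or contractible.

Let $U_\alpha\subset Z_G$ be the open set on which the closed bounding boxes of
the sets $\{x_s;\ s\in A\}$, $A\in\alpha$, are pairwise disjoint. The fibre over
$x$ is nonempty exactly if $x$ lands in some $U_\alpha$ with $|\alpha|\ge2$.
Necessity is clear. For sufficiency, enlarge the bounding boxes by a small amount,
which can be chosen uniformly on the compact space $\Delta^d$. Thus $N'$ is weakly
equivalent to $\bigcup_\alpha\Sing U_\alpha$. Since $G$ has an edge, the fibres of
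any configuration $s\mapsto x_s$ in $Z_G$ form a partition with at least two
blocks. So the $U_\alpha$ cover $Z_G$, and the inclusion of the small simplices
$\bigcup_\alpha\Sing U_\alpha\subset\Sing Z_G$ is a weak equivalence.
\end{proof}

\begin{coro}\label{resolve}
Let $f:|\cL|\to\cC_n$ be a cellular resolution. For every reduced $\cP$ the map
$\cP\otimes|\cL|\to\cP\otimes\cC_n$ is a $\Sigma$-equivalence.
\end{coro}

\begin{proof}
Let $\cQ$ be $|\cL|$ or $\cC_n$, and let $K\subset\Sigma_S$ be a subgroup. The
$K$-fixed points of $X(\cQ)$ are the tuples which are constant on orbits. No
element of $\cC_n(1)$ is orthogonal to itself, and hence no element of
$|\cL|(1)$ is. So $X(\cQ)_G\cap X(\cQ)^K$ is empty if an edge of $G$ lies within
an orbit. Otherwise it is the space associated with the quotient graph of $G$ on
$S/K$. By \ref{conf}, $f$ induces weak homotopy equivalences on all these spaces.

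By \ref{rho}(d) and \ref{whitehead}, $\rho f:X(|\cL|)\to Y$ is therefore a
homotopy equivalence of arrangements. Naturality of $\kappa$ gives
$$r\circ(\cP\otimes f)=\cP[\rho f]\circ\kappa .$$
The right side is an equivariant homotopy equivalence by \ref{free}, and $r$ is
one by \ref{cubes}.
\end{proof}

Now let $\cQ$ be any cofibrant reduced $E_n$-operad. Choose a homotopy equivalence
of operads $\cQ\to|\cL|$ by \ref{unique}. By \ref{tensor} and \ref{resolve} we
obtain $\Sigma$-equivalences
\begin{equation}\label{chain}
\cP\otimes\cQ\longrightarrow\cP\otimes|\cL|\longrightarrow\cP\otimes\cC_n ,
\end{equation}
natural in $\cP$. The map $r$ is natural in $\cP$ as well. So Proposition
\ref{cubes} gives the first assertion of Theorem B, and Lemma \ref{invariant}
gives the second. \hfill$\square$

\section{Proofs of Theorems A and C}

The next lemma is the additivity theorem for little cubes \cite{Br}, \cite{BM}.
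Our model gives it directly, in the equivariant form that we need.

\begin{lem}\label{dunn}
The canonical map $\mu:\cC_m\otimes\cC_n\to\cC_{m+n}$ is a $\Sigma$-equivalence.
\end{lem}

\begin{proof}
The map $M_n\cC_m(S)\to\cC_m(1)^S\times Y$ is injective. It is closed because it
is a closed embedding on each of the finitely many pieces
$\Pi_w\times(\cC_m)_w$. So we may identify
\begin{align*}
M_n\cC_m(S)&=\{(a,y);\ \text{for all }s\ne t,\ a_s\perp a_t
\text{ or }y\in Y_{st}\},\\
\cC_{m+n}(S)&=\{(a,c);\ \text{for all }s\ne t,\ a_s\perp a_t
\text{ or }c\in X(\cC_n)_{st}\}.
\end{align*}
In these terms $\mu\iota=\mathrm{id}\times\gamma$. By \ref{rho}(d) it has the
equivariant homotopy inverse $\mathrm{id}\times\rho$. Now apply \ref{cubes}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\cP'\to\cC_m$ be a cellular resolution. By \ref{unique} there is a
$\Sigma$-equivalence $\cP'\to\cP$. By (\ref{chain}), Theorem B and Lemma
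\ref{dunn}, all maps in the chain
$$\cP\otimes\cQ\to\cP\otimes\cC_n\leftarrow\cP'\otimes\cC_n\to
\cC_m\otimes\cC_n\to\cC_{m+n}$$
are $\Sigma$-equivalences. If $\cQ=\cC_n$, the first one is the identity.
\end{proof}

Induction on the number of factors gives

\begin{coro}
Let $\cQ_i$ be a reduced $E_{n_i}$-operad for $1\le i\le l$. If, with at most one
exception, each $\cQ_i$ is cofibrant or a little cubes operad, then
$\cQ_1\otimes\dots\otimes\cQ_l$ is an $E_{n_1+\dots+n_l}$-operad.
\hfill$\square$
\end{coro}

\begin{proof}[Proof of Theorem C]
The map $\cC_1\otimes\cB'\to\cC_1\otimes\cB$ is a $\Sigma$-equivalence by
\ref{cell}, Theorem B and the symmetry of the tensor product.

For the other map, first let $\cQ$ be a free reduced operad. A tree is determined
by the paths to its leaves, and any nonempty family of pairwise orthogonal words
comes from a tree. So $\cQ(A)$ is the set of pairwise orthogonal tuples in
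$\cQ(1)^A$. Let $G'(u)$ be the complement of the graph $G(u)$. Then $\cQ_w$ is the
set of $u\in\cQ(1)^S$ with $G'(u)\subset G(w)$. By \ref{cubes} and \ref{rho}(d),
with $n=1$, there are equivariant homotopy equivalences
$$(\cC_1\otimes\cQ)(S)\simeq M_1\cQ(S)=\coprod_uY_{G'(u)}\simeq
\coprod_uX(\cC_1)_{G'(u)} .$$
The last space is a topological sum of convex sets, obtained by deciding for each
edge which of its two intervals lies on the left. Each summand contracts linearly
to a point fixed by its stabilizer. Hence
$\cC_1\otimes\cQ\to\pi_0(\cC_1\otimes\cQ)$ is a $\Sigma$-equivalence onto a
discrete operad.

This discrete operad is generated by interchanging images of $\pi_0\cC_1=\Ass$
and $\cQ$. So there is a surjection $\Ass\otimes\cQ\to\pi_0(\cC_1\otimes\cQ)$.
The map induced by $\cC_1\to\Ass$ is a left inverse of it, so both are
isomorphisms. Thus $\cC_1\otimes\cQ\to\Ass\otimes\cQ$ is a $\Sigma$-equivalence.

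Now write $\cB'=|\cL|$ and apply this to each $\cL_d$. For $\cP=\cC_1$ and
$\cP=\Ass$ we have $(\cP\otimes\cL_d)(S)=\coprod_uF(G(u))$ by \ref{free}. A
degeneracy $\cL_d\to\cL_{d+1}$ has a retraction, so it is injective and leaves
$G(u)$ unchanged. It therefore induces the inclusion of an invariant union of
summands. Both simplicial $\Sigma_S$-spaces are thus equivariantly proper, and the
degreewise equivariant homotopy equivalence between them realizes to an
equivariant homotopy equivalence
$(\cC_1\otimes\cB')(S)\to(\Ass\otimes\cB')(S)$.
\end{proof}

\section{Appendix: Arrangements indexed by graphs}

\begin{defi}\label{arr}
An \emph{arrangement} on a finite set $S$ is a $\Sigma_S$-space $X$ with subspaces
$X_{st}=X_{ts}$, $s\ne t$, which $\Sigma_S$ permutes according to its action on
pairs. For a graph $G$ on $S$, let $X_G$ be the intersection of the $X_{st}$ over
the edges of $G$; it is $X$ if there are none. Maps and homotopies of arrangements
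are required to be equivariant and to respect all $X_{st}$. An arrangement is
\emph{cellular} if $X$ is a $\Sigma_S$-CW complex and the $X_{st}$ are
subcomplexes of the underlying CW complex.
\end{defi}

The formula in \ref{kappa} defines a $\Sigma_S$-space $\cP[X]$ for every
arrangement $X$, functorially in $X$. Since
$\cP[X\times[0,1]]=\cP[X]\times[0,1]$, this functor takes homotopy equivalences of
arrangements to equivariant homotopy equivalences. The arrangement $X(|\cL|)$ is
cellular, and so is $Y$ with its barycentric subdivision.

\begin{prop}\label{whitehead}
Let $\varphi:X\to X'$ be a map of cellular arrangements. Suppose that
$X_G\cap X^K\to X'_G\cap(X')^K$ is a weak homotopy equivalence for all graphs $G$
and all subgroups $K\subset\Sigma_S$. Then $\varphi$ is a homotopy equivalence of
arrangements.
\end{prop}

\begin{proof}
Let $W$ be a cellular arrangement and $e$ one of its cells. Let $K$ be the
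stabilizer of $e$, and let $G$ be the largest graph with $e\subset W_G$. To extend
a map of arrangements into $X$ over the orbit of $e$ is the same as to extend a
map from the boundary sphere of $e$ to the disk, with values in $X_G\cap X^K$. The
same holds for homotopies, and for $X'$. As in the proof of the Whitehead theorem,
induction over the skeleta of $W$ and of $W\times[0,1]$ shows that $\varphi$
induces a bijection $[W,X]\to[W,X']$ on homotopy classes of maps of arrangements.
Take $W=X'$ and then $W=X$.
\end{proof}

\end{document}
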